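\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Iso}{\operatorname{Iso}_+}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hb}{\operatorname{H}_b}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MCG}{\mathcal{M}_+}
\newcommand{\MP}{{\scriptscriptstyle\mathcal{M}_+}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Volume and Euler classes via a large ball]
{Volume and Euler classes of transformation groups via a large ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an oriented manifold with a volume form $\omega$ of finite mass.
Brandenbursky and Marcinkowski constructed volume and Euler classes in the
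bounded cohomology of groups of $\omega$-preserving homeomorphisms, and proved
that they have positive norm for hyperbolic surfaces and for certain hyperbolic
$3$-manifolds. We give a short elementary proof, which also computes the norms.
It rests on the observation that a ball containing almost all the volume of $M$
can be carried around any loop by a volume preserving isotopy.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected oriented smooth manifold of dimension $n\geq 2$ whose
fundamental group has trivial center. Let $\omega$ denote both a volume form of
finite mass on $M$ and its measure. Averaging cocycles over the trajectories of
an isotopy gives a map
$$
\Gamma_b\colon \Hb^\bullet(\pi_1(M))\to \Hb^\bullet(\Homeo_0(M,\omega)).
$$
It was introduced by Brandenbursky and Marcinkowski \cite{BM22}, following a
construction of quasimorphisms by Gambaudo and Ghys \cite{GG}. This map and its
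variants produce infinite dimensional spaces of classes in degree three
\cite{BM22,Kim}, in even degrees \cite{Nit}, and in all degrees greater than
one \cite{Bra}. The main theorems of \cite{BM23} say that two geometric classes
have images of positive norm. We reprove these theorems and find the values of
the norms.

\textbf{The volume class.} The signed volume of geodesic simplices defines a
class $\Vol_M\in\Hb^n(\pi_1(M))$ when $M$ is hyperbolic. Write $v_n$ for the
supremum of the volumes of geodesic simplices in $\HH^n$, so that $v_2=\pi$.
Our conventions on hyperbolic manifolds and fibers are those of \cite{BM23},
and are recalled in Section~\ref{ss:vol}.

\begin{theorem}\label{t:vol}
Suppose that the oriented $n$-manifold $M$ is one of the following:
\begin{itemize}
\item a hyperbolic surface whose fundamental group is not abelian;
\item a complete hyperbolic $3$-manifold fibering over the circle with
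non-compact fiber.
\end{itemize}
Then $\|\Gamma_b(\Vol_M)\|=v_n\,\omega(M)>0$ for every volume form $\omega$ of
finite mass.
\end{theorem}

\textbf{The Euler class.} Let $S$ be a closed oriented surface of genus at
least two. The mapping class group $\MCG(S,*)$ and its subgroup $\pi_1(S)$ act
on the circle, and so carry bounded Euler classes $e_b^\MP$ and $e_b^S$. A
version $\Gamma_b^\MP$ of $\Gamma_b$ takes classes on $\MCG(S,*)$ to classes on
the group $\Homeo_+(S,\omega)$ of all homeomorphisms preserving $\omega$ and
the orientation.

\begin{theorem}\label{t:euler}
For every area form $\omega$ on $S$,
$$\|\Gamma_b(e_b^S)\|=\|\Gamma_b^\MP(e_b^\MP)\|=\tfrac12\,\omega(S)>0.$$
\end{theorem}

Both results come from one inequality, which involves no hyperbolic geometry.

\begin{theorem}\label{t:free}
Let $M$ and $\omega$ be as in the first paragraph, and let $F<\pi_1(M)$ be a
free subgroup of any rank. Then every $C\in\Hb^\bullet(\pi_1(M))$ satisfies
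$$\omega(M)\,\|C|_F\|\ \leq\ \|\Gamma_b(C)\|\ \leq\ \omega(M)\,\|C\|.$$
\end{theorem}

\textbf{The proof and its relation to earlier work.} We keep from
\cite{BM22,BM23} the idea of testing $\Gamma_b(C)$ on a free group of
homeomorphisms. In those papers, and later in \cite{Nit,Bra}, the generators
are explicit twists of tubes around chosen loops. One then follows the
trajectories in the overlap of the tubes, in the rest of the tubes and in the
transition collars. Here we take a single ball $D$ of almost full measure, and
lift each generator to an \emph{arbitrary} map which carries $D$ around the
corresponding loop and back to itself. Nothing needs to be known about these
maps outside $D$, since the cocycle is bounded. In effect $\omega$ behaves like
a Dirac measure, the easy case noted in \cite[Section~6]{BM23}. Families of
discs filling almost all the area were used for braid groups by Kimura
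\cite{Kim}, following Ishida \cite{Ish}, together with explicit twists.

The second step is to show that the classes survive on a free subgroup. In
\cite{BM23} this takes a comparison of singular and group cohomology,
$\ell^1$-homology for surfaces, Soma's theorem on tame Kleinian groups for
$3$-manifolds, and a rotation quasimorphism for the Euler class. We replace all
of these by two short averaging arguments of a classical kind.

Sections~\ref{s:prelim} and~\ref{s:def} contain the definitions. The averaging
arguments are in Section~\ref{s:free}, and the large ball and the proofs of the
theorems are in Section~\ref{s:proof}. Section~\ref{s:further} treats the
variants stated in \cite{BM23}, and also closed hyperbolic $3$-manifolds. For
the latter, non-vanishing was left open in \cite{BM23} and was recently proved
by Nosaka \cite[Theorem~0.4]{Nos}, using McDuff's work on Haefliger structures.

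\section{Preliminaries}\label{s:prelim}

\subsection{Bounded cohomology}
Let a group $G$ act on a set $X$. A $k$-cochain on $X$ will always be a
\emph{bounded} function $X^{k+1}\to\mathbb{R}$. We write $\|\cdot\|$ for the
supremum norm and $\delta$ for the usual coboundary. The $G$-invariant cochains
on $X=G$ form a complex with cohomology $\Hb^\bullet(G)$. The norm of a class
is the infimum of the norms of its representatives. Pulling back along a
homomorphism does not increase it.

If $p,q\colon X\to Y$ are equivariant maps and $c$ is an invariant $k$-cocycle
on $Y$, then the prism formula reads
\begin{equation}\label{e:prism}
\begin{gathered}
q^*c-p^*c=\delta P,\\
P(x_0,\dots,x_{k-1})=\sum_{i=0}^{k-1}(-1)^i
c(px_0,\dots,px_i,qx_i,\dots,qx_{k-1}).
\end{gathered}
\end{equation}
The cochain $P$ is invariant, and it is Borel if $c$, $p$ and $q$ are.

\subsection{The volume class}\label{ss:vol}
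Let $v(x_0,\dots,x_n)$ be the signed volume of the geodesic simplex with
vertices $x_i\in\HH^n$. This is an $\Iso(\HH^n)$-invariant cocycle of norm
$v_n$. For $G<\Iso(\HH^n)$ and $\xi\in\HH^n$, the cocycle
$$v_\xi(g_0,\dots,g_n)=v(g_0\xi,\dots,g_n\xi)$$
defines a class $\Vol_G\in\Hb^n(G)$ of norm at most $v_n$. By \eqref{e:prism}
it is independent of $\xi$. For $n=2$ the signed area is a cocycle on the
closed disc $\HH^2\cup S^1$, so we may also take $\xi\in S^1$.

Following \cite[Section~2.2]{BM23}, a hyperbolic manifold is a quotient
$M=X/\pi_1(M)$, where $X\subset\HH^n$ is contractible and $\pi_1(M)$ is a
discrete torsion-free subgroup of $\Iso(\HH^n)$. It may be incomplete or have
boundary. We put $\Vol_M=\Vol_{\pi_1(M)}$. For $n\le 3$, such a group has
trivial center as soon as it is not abelian.

As in \cite[Example~4.4 and Theorem~5.2]{BM23}, the fiber in
Theorem~\ref{t:vol} is understood to have finitely generated non-abelian
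fundamental group. Then $M$ is the interior of a compact manifold bounded by
$\pi_1$-injective tori, and $\pi_1(M)$ is not abelian. So the ends of $M$ are
cusps and $\pi_1(M)$ is a lattice in $\Iso(\HH^3)$; see
\cite[Section~D.3]{BP}.

\subsection{The Euler class}
The real bounded Euler class $e_b\in\Hb^2(\Homeo_+(S^1))$ is represented by
$-\frac12\operatorname{or}(g_0\xi,g_1\xi,g_2\xi)$, where $\xi\in S^1$ and
$\operatorname{or}\in\{0,\pm1\}$ is the cyclic orientation of a triple
\cite[Chapter~10]{Fri}. Fix a hyperbolic metric on $S$. The action of
$\pi_1(S)$ on $S^1=\partial\HH^2$ extends to $\MCG(S,*)$, which contains
$\pi_1(S)$ as the point-pushing subgroup. The classes $e_b^S$ and $e_b^\MP$ are
the pull-backs of $e_b$. Since $v=\pi\cdot\operatorname{or}$ on $S^1$,
\begin{equation}\label{e:euler}
e_b^\MP|_{\pi_1(S)}=e_b^S=-\tfrac1{2\pi}\Vol_S,
\qquad \|e_b^\MP\|\leq\tfrac12 .
\end{equation}

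\section{The maps $\Gamma_b$ and $\Gamma_b^\MP$}\label{s:def}

\subsection{The map $\Gamma_b$}
We use the description on the universal cover $\wt M$, see \cite{Nit} and
\cite[Section~3.2]{BM23}. The group $\Homeo_0(M,\omega)$ consists of the
endpoints of $\omega$-preserving isotopies starting at the identity.
Homeomorphisms are multiplied from left to right, that is, $fg=g\circ f$.

Lifting an isotopy from the identity to $f$ gives a lift $x\mapsto x\cdot f$ of
$f$ which commutes with $\pi_1(M)$. Such a lift is unique, because the center
is trivial. Thus $\Homeo_0(M,\omega)$ acts on $\wt M$ on the right. Choose an
equivariant Borel map $\chi\colon\wt M\to\pi_1(M)$, or equivalently a Borel
fundamental domain $\chi^{-1}(1)$. For an invariant cochain $c$ on $\pi_1(M)$
put
\begin{equation}\label{e:gamma}
\Gamma_b(c)(f_0,\dots,f_k)=
\int_M c\big(\chi(x\cdot f_0),\dots,\chi(x\cdot f_k)\big)\,d\omega .
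\end{equation}
The integrand is a $\pi_1(M)$-invariant function of $x\in\wt M$, hence a
function on $M$. Formula \eqref{e:gamma} defines a map of complexes of norm at
most $\omega(M)$. Integrating \eqref{e:prism} shows that the induced map on
cohomology does not depend on $\chi$.

\subsection{The map $\Gamma_b^\MP$}
For $y\in S$, the lift $x\in\chi^{-1}(1)$ of $y$ is represented by a path $s_y$
from $*$ to $y$. Let $h_y$ be a homeomorphism pushing $*$ along $s_y$. One
defines $\Gamma_b^\MP$ by \eqref{e:gamma}, with $\chi(x\cdot f)$ replaced by
the mapping class $[h_y\,f\,h_{f(y)}^{-1}]\in\MCG(S,*)$. Its norm is again at
most $\omega(S)$.

If $f\in\Homeo_0(S,\omega)$, this mapping class pushes $*$ along $s_y$, then
along the trajectory of $y$, and then back along $s_{f(y)}$. That loop
represents $\chi(x\cdot f)$. Hence
\begin{equation}\label{e:res}
\Gamma_b^\MP(C)|_{\Homeo_0(S,\omega)}=\Gamma_b\big(C|_{\pi_1(S)}\big).
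\end{equation}

\section{The volume class on free subgroups}\label{s:free}

\subsection{Dimension 2}
Non-triviality of the area class is well known; see \cite{FH} for a recent
account. The computation below imitates the decomposition of a pair of pants
into two ideal triangles.

\begin{lemma}\label{l:two}
Every discrete, torsion-free, non-abelian group $G<\Iso(\HH^2)$ contains a free
group $F$ of rank two with $\|\Vol_F\|=\pi$.
\end{lemma}

\begin{proof}
Since $G$ is non-elementary, it contains hyperbolic elements $a,b$ whose axes
have disjoint closures. Replacing them by suitable powers, positive or
negative, we get the usual ping-pong picture. There are disjoint closed arcs
$A^-,A^+,B^-,B^+$, met in this order in one of the two directions around $S^1$,
such that
$$a^{\pm1}(S^1\setminus A^\mp)\subset A^\pm,\qquad
b^{\pm1}(S^1\setminus B^\mp)\subset B^\pm.$$
The group $F=\langle a,b\rangle$ is free. Take $\xi\in S^1$ outside the arcs.
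For $i,j,k\geq1$ put $p=a^{-i}$, $q=b^{-j}$ and $r=(ab)^k$. Then
$$p\xi\in A^-,\qquad r\xi\in A^+,\qquad q\xi\in B^-,\qquad br\xi\in B^+ .$$
So $v_\xi(p,q,r)-v_\xi(p,q,br)=\pm2\pi$, with a sign independent of $i,j,k$.

Let $c=v_\xi+\delta u$ be any representative of $\Vol_F$. As $u$ is
$F$-invariant,
\begin{align*}
c(p,q,r)-c(p,q,br)=\pm2\pi&+\big[u(q,r)-u(b^{-1}q,r)\big]\\
&-\big[u(p,r)-u(ap,abr)\big].
\end{align*}
Average over $1\leq i,j,k\leq m$. The first bracket telescopes under
$j\mapsto j+1$, and the second under $(i,k)\mapsto(i-1,k+1)$, so together they
contribute at most $6\|u\|/m$. Letting $m\to\infty$ gives $2\|c\|\geq2\pi$.
\end{proof}

\subsection{Dimension 3}
The next proof combines Gromov's averaging over an amenable quotient \cite{Gro}
with Thurston's smearing \cite[Chapter~6]{Thu}, in the dual form used in
\cite{BBI}.

\begin{lemma}\label{l:three}
Let $G$ be a torsion-free lattice in $H=\Iso(\HH^3)$, and let $F$ be a normal
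subgroup of $G$ with $G/F$ amenable. Then $\|\Vol_F\|=v_3$.
\end{lemma}

\begin{proof}
Let $c$ represent $\Vol_F$. By \eqref{e:prism}, its pull-back along an
$F$-equivariant map $G\to F$ has the form $v_\xi+\delta u$, where $u$ is an
$F$-invariant cochain on $G$. Averaging the translates of $u$ with an invariant
mean on $G/F$ gives a $G$-invariant $\bar u$ with
$\|v_\xi+\delta\bar u\|\leq\|c\|$.

Now repeat this step. By \eqref{e:prism}, the pull-back of
$v_\xi+\delta\bar u$ along a $G$-equivariant Borel map $\HH^3\to G$ has the
form $v+\delta w$, where $w$ is a $G$-invariant Borel cochain on $\HH^3$.
Averaging with the invariant probability measure on $G\backslash H$ gives an
$H$-invariant cochain
$$\bar w(x,y,z)=\int_{G\backslash H}w(hx,hy,hz)\,dh
\qquad\text{with}\qquad \|v+\delta\bar w\|\leq\|c\|.$$
Any three points of $\HH^3$ are fixed by some reflection. Hence $\bar w$ is
invariant under orientation reversing isometries too, while $v$ changes sign
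under them. Thus $\|-v+\delta\bar w\|\leq\|c\|$ as well, and subtracting gives
$2v_3\leq2\|c\|$.
\end{proof}

\section{Proofs of the theorems}\label{s:proof}

We use two classical facts. Let $N$ be a connected oriented manifold without
boundary, and let $\mathcal D(N)$ be the group of diffeomorphisms joined to the
identity by a compactly supported isotopy. All balls are closed, smoothly
embedded and of codimension zero.

\textbf{The disc theorem} (\cite{Pal}, \cite[Sections~4.6 and~8.3]{Hir}). Two
orientation preserving embeddings of a ball in $N$ which agree at the center
are related by a compactly supported isotopy of $N$ fixing the image of the
center.

\textbf{Moser's theorem} (\cite{Mos}).
\begin{itemize}
\item[(M1)] If $\omega,\omega'$ are positive volume forms on $N$ whose
difference has compact support and integral zero, then $\psi^*\omega'=\omega$
for some $\psi\in\mathcal D(N)$.
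\item[(M2)] If $f\in\mathcal D(N)$ preserves $\omega$, then it is joined to the
identity by a compactly supported $\omega$-preserving isotopy.
\end{itemize}
Moser's argument does not need $N$ to be compact. One writes
$\omega'-\omega=d\beta$ with $\beta$ compactly supported, and integrates the
field $X_s$ given by $\iota_{X_s}(\omega+s\,d\beta)=-\beta$. For (M2), take an
isotopy $f_t$ from the identity to $f$, apply this to $\omega'=f_t^*\omega$
with a smooth family of primitives satisfying $\beta_0=\beta_1=0$, and use the
isotopy $f_t\circ\psi_t$.

\begin{lemma}\label{l:ball}
For every $\epsilon>0$ there is a ball $D\subset M$ with
$\omega(M\setminus D)<\epsilon$, and a lift $\wt D\subset\wt M$, with the
following property. For every $g\in\pi_1(M)$, some $f\in\Homeo_0(M,\omega)$
satisfies
$$x\cdot f=gx\qquad\text{for all }x\in\wt D.$$
\end{lemma}

\begin{proof}
Let $N$ be the interior of $M$ and $B\subset N$ any ball. Choose a compactly
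supported smooth function $\lambda\colon N\to[0,1)$ with
$\int\lambda\omega>\omega(M)-\epsilon$, and a non-negative $n$-form $\eta$
supported in $B$ with $\int\eta=\int\lambda\omega$. Apply (M1) to
$\omega'=(1-\lambda)\omega+\eta$. The ball $D=\psi^{-1}(B)$ has measure
$\omega'(B)>\omega(M)-\epsilon$. Let $\wt D$ be any lift of $D$, with
center~$o$.

Given $g$, push the center of $D$ along the projection of a path from $o$ to
$go$. This gives $h\in\mathcal D(N)$ with $o\cdot h=go$. By the disc theorem we
may assume that $h$ is the identity on a slightly larger ball than $D$. Then
$x\cdot h=gx$ on $\wt D$, by uniqueness of lifts.

The form $h^*\omega-\omega$ has integral zero and compact support in
$N\setminus D$, which is connected since $n\geq2$. By (M1) there is
$\varphi\in\mathcal D(N\setminus D)$ with $\varphi^*h^*\omega=\omega$. Extend
$h$ and $\varphi$ to $M$ by the identity, and put $f=h\circ\varphi$. Then
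$f\in\Homeo_0(M,\omega)$ by (M2). The isotopy defining $\varphi$ does not move
$D$, so $x\cdot f=gx$ on $\wt D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
The upper bound is immediate from \eqref{e:gamma}. For the lower bound, fix
$\epsilon>0$, take $D$ from Lemma~\ref{l:ball}, and choose $\chi$ equal to $1$
on $\wt D$. Applying the lemma to each element of a basis of $F$ defines a
homomorphism $\rho\colon F\to\Homeo_0(M,\omega)$. The two actions on $\wt M$
commute, so $x\cdot\rho(g)=gx$ for all $g\in F$ and $x\in\wt D$. For such $x$
we therefore have $\chi(x\cdot\rho(g))=g$.

Let $c$ represent $C$. For $f_i=\rho(g_i)$, the integrand in \eqref{e:gamma}
equals $c(g_0,\dots,g_k)$ on $D$ and is bounded by $\|c\|$ elsewhere. Thus
$$\big\|\rho^*\Gamma_b(c)-\omega(D)\,c|_F\big\|\leq\epsilon\|c\|,$$
and so
$$\|\Gamma_b(C)\|\geq\|\rho^*\Gamma_b(C)\|
\geq(\omega(M)-\epsilon)\,\|C|_F\|-\epsilon\|c\|.$$
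Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vol}]
Since $\|\Vol_M\|\leq v_n$, by Theorem~\ref{t:free} it suffices to find a free
subgroup $F<\pi_1(M)$ with $\|\Vol_F\|=v_n$. For surfaces this is
Lemma~\ref{l:two}. In dimension three let $F$ be the fundamental group of the
fiber. It is free because the fiber is not compact. It is normal in the lattice
$\pi_1(M)$ with quotient $\mathbb{Z}$, so Lemma~\ref{l:three} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:euler}]
By Theorem~\ref{t:vol}, \eqref{e:euler} and \eqref{e:res},
\[
\tfrac12\,\omega(S)=\|\Gamma_b(e_b^S)\|\leq\|\Gamma_b^\MP(e_b^\MP)\|
\leq\omega(S)\,\|e_b^\MP\|\leq\tfrac12\,\omega(S).\qedhere
\]
\end{proof}

\section{Further cases}\label{s:further}

Nothing in this section is needed for the theorems above.

\textbf{Smaller groups.} The isotopies in Lemma~\ref{l:ball} are smooth and
compactly supported. So the norms in Theorems~\ref{t:vol} and~\ref{t:euler} are
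unchanged by restriction to $\Diff_0(M,\omega)$, which for a surface is
$\operatorname{Symp}_0(M,\omega)$. The same holds for the Hamiltonian group of
a surface. Indeed, apply Lemma~\ref{l:two} to the commutator subgroup of
$\pi_1(M)$, which is not abelian. Then $a$ and $b$ are products of commutators,
and we may take for $\rho(a)$ and $\rho(b)$ the corresponding products of
commutators of maps from Lemma~\ref{l:ball}. These have zero flux, so they are
Hamiltonian.

\textbf{Geometrically infinite subgroups.} In \cite[Theorem~5.2]{BM23} the
fibration is replaced by the assumption that the fundamental group of the
complete hyperbolic $3$-manifold $M$ contains a finitely generated,
geometrically infinite free group $F$. Such an $F$ is topologically tame
\cite{Ago04,CG}, and by Soma's theorem \cite[Theorem~1]{Som} its volume class
has positive norm. With this input, which is the one used in \cite{BM23},
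Theorem~\ref{t:free} gives $\|\Gamma_b(\Vol_M)\|>0$.

\textbf{Closed $3$-manifolds.} Let $M$ be a closed oriented hyperbolic
$3$-manifold. By Agol's theorem \cite[Theorem~9.2]{Ago13}, a finite cover $M'$
of $M$ fibers over the circle, with fiber a closed surface $\Sigma$. The
commutator subgroup $F$ of $\pi_1(\Sigma)$ is free of infinite rank, and it is
normal in $\pi_1(M')$ with solvable quotient. Lemma~\ref{l:three} and
Theorem~\ref{t:free} give
$$\|\Gamma_b(\Vol_M)\|=v_3\,\omega(M)$$
for every volume form $\omega$. This recovers Nosaka's non-vanishing of the
bounded class in dimension three and determines its norm. His results also
cover ordinary cohomology and higher dimensions, which we do not address.

\end{document}
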